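# Learning Taxes that Control Human Utilization of Shared Systems under Unknown Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an authority that taxes $m$ shared resources in order to reach a target utilization, without knowing how the users decide. We give a feedback rule that converges for every continuous response to taxes. It needs no monotonicity, potential function, linear parametrization or probing, and it observes one bit per resource per round. If the response belongs to a known class, the number of rounds with error at least $\varepsilon$ is bounded in terms of the metric entropy of that class. For finite classes the bound is exactly optimal in the worst case. Under noise of finite variance, the regret for parametric classes is logarithmic in the horizon. For $n$ prospect-theoretic players sharing congestible, failure-prone resources, $O(n\log(1/\varepsilon))$ rounds suffice. A second rule runs in polynomial time and needs a number of rounds logarithmic in $n$ and $m$. We also obtain polynomial bounds for nonparametric separable preferences, and for routing networks with unknown latencies and unknown heterogeneous values of time.

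## 1 Introduction

Roads, radio spectrum and energy storage degrade or fail when they are overused. An operator can rarely dictate how much each person uses, but can often charge for use. Classical theory computes the right charge from the users' utility functions. In practice these functions are private. They are also not linear in money, since people judge outcomes against a reference point and weigh losses differently from gains (Kahneman and Tversky, 1979).

Hota and Sundaram (2018) studied which utilization levels a tax can achieve when prospect-theoretic players share one failure-prone resource. They left open how to find such a tax when the preferences are unknown, asked for an adaptive scheme, and observed that no general theory was available. They named two obstacles: the utilities are nonlinear in the unknown parameters, and the objective concerns aggregate use. Several resources bring a third. The response to taxes need not be monotone, and raising the tax on each overused resource can destabilize the system (Example 1).

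In this paper, we show that none of these obstacles prevents the authority from learning the taxes. We let candidate models of the users bet on which resources will be overused. A fixed point theorem provides taxes at which the bets cancel, so the total wealth of the models never grows. An accurate model multiplies its wealth whenever the target is missed, so the target can be missed only a few times.

### 1.1 Contributions

1. **A general rule.** One rule converges for every continuous response. On a class with covering numbers $N(\cdot)$, it has $O(\log N(\varepsilon/18)+\log\log(36/\varepsilon))$ rounds with error at least $\varepsilon$, for all $\varepsilon$ at once (Theorem 1, Corollary 1). The underlying theorem does not require equilibrium play.
2. **Noise.** For a class with $d$ parameters, the cumulative squared error after $T$ rounds is $O(d\log T)$ almost surely (Theorem 2). Proposition 3 gives lower bounds for both settings.
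3. **Large populations.** At a Nash equilibrium, the complexity of a *single player* can replace that of the whole game (Theorem 3).
4. **Applications.** We answer the question of Hota and Sundaram for any number of resources with congestion effects (Corollary 2). We then treat nonparametric preferences and general networks (Corollaries 3 and 4).

### 1.2 Related work

Bhaskar et al. (2014) find tolls that induce a target flow in polynomially many rounds, when the latencies are linear in unknown coefficients and all users value money equally. Roth et al. (2016), Paes Leme and Wong (2015) and Cui et al. (2024) rely on a convex potential. Yang et al. (2010) give a convergent trial-and-error method based on variational inequalities. Jalota et al. (2023) allow unknown heterogeneous values of time, but keep travel times fixed.

In adaptive incentive design, Ratliff and Fiez (2021) assume linearly parametrized utilities, and Maheshwari et al. (2024) assume that externalities can be evaluated. Vasileiou et al. (2026b) treat strongly monotone games. Vasileiou et al. (2026a) obtain regret $O(\sqrt T\log T)$ for linearly parametrized, diagonally monotone games. Their noise enters through the incentive and they also identify the parameters, so their problem differs from ours in those two respects. Logarithmic regret for a scalar response goes back to Lai and Robbins (1979).

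Our method builds on several earlier ideas. Choosing a fixed point at which no bettor profits comes from defensive forecasting (Vovk et al., 2005) and logical induction (Garrabrant et al., 2016), where the chosen variable is a forecast. Here it is a tax that changes the outcome. The counting follows the halving and weighted majority algorithms (Littlestone and Warmuth, 1994). Goldberg and Roth (2014) used halving to find equilibria of concisely described games from payoff queries, and Foster et al. (2021) developed general reductions from decision making to estimation. We also borrow an inequality of Catoni (2012) and the exchange argument of Orda et al. (1993).

## 2 Fragile Common Pool Resource Games with Several Resources

There are $n$ players with weights $w_i>0$ summing to one. Player $i$ chooses
$$x_i\in\Delta:=\Big\{x\in\mathbb R_+^m:\ \sum_l x_l\le1\Big\}$$
and keeps the rest of her endowment in a safe resource. The *utilization* is $X=\sum_iw_ix_i$. Under taxes $t\in\mathcal T:=[0,\tau]^m$, her utility is $\sum_lU_{il}(x_{il},X_l,t_l)$. We consider two kinds of players and omit the index $i$.

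A **prospect-theoretic player** has curvature $\alpha$, loss aversion $k$ and tax sensitivity $\gamma$. Resource $l$ has rate of return $r_l$ and failure probability $p_l$. Let $v(z)=z^\alpha$ for $z\ge0$ and $v(z)=-k|z|^\alpha$ otherwise. Then $U_l(x,y,t)=x^\alpha f_l(y,t)$, where
$$f_l(y,t)=v\big(r_l(y)-\gamma t\big)\big(1-p_l(y)\big)-k(1+\gamma t)^\alpha p_l(y).$$
Without taxes, this is the game of Hota et al. (2016) for $m=1$ and of Pelekis et al. (2021) for general $m$, up to rescaling.

**Assumption 1.** There are known constants $\alpha_0\in(0,1]$ and $\Lambda\ge\max\{2,m,\tau\}$ with the following properties.

1. Every player has $\alpha\in[\alpha_0,1]$, $k\in[1/\Lambda,\Lambda]$, $\gamma\in[0,\Lambda]$ and $w\ge1/\Lambda$.
2. Each $r_l$ is concave and nonincreasing, and $p_l=\min\{1,\tilde p_l\}$ with $\tilde p_l$ convex and nondecreasing.
3. On $[0,1]$, the functions $r_l,\tilde p_l$ and their first two derivatives are bounded by $\Lambda$ in absolute value. Moreover, $\tilde p_l(0)\ge1/\Lambda$ and $\tilde p_l'-r_l'\ge1/\Lambda$.

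An **$L$-separable player**, for $L\ge\max\{1,\tau\}$, has arbitrary $C^1$ functions $U_l$, subject only to conditions on the marginal utility $M_l=\partial_xU_l+w\,\partial_yU_l$. On $[0,1]^2\times[0,\tau]$, we require that $|M_l|\le L$, that $M_l$ is $L$-Lipschitz in each argument and nonincreasing in $y$ and $t$, and that $M_l+x/L$ is nonincreasing in $x$.

For a vector $z$, write $z(S)=\sum_{l\in S}z_l$.

**Proposition 1.** *Every player of either kind has a continuous reply $\xi_i:[0,1]^m\times\mathcal T\to\Delta$. With $D=\sum_iw_i\xi_i$, the following hold.*

1. *A profile is a pure Nash equilibrium (PNE) if and only if $x_i=\xi_i(X,t)$ for all $i$.*
2. *If $(y'_l,t'_l)\ge(y_l,t_l)$ for $l\in S$ and $(y'_l,t'_l)\le(y_l,t_l)$ for $l\notin S$, then $\xi_i(y',t')(S)\le\xi_i(y,t)(S)$.*
3. *The equation $D(X,t)=X$ has a unique solution $X=F(t)$, which is continuous in $t$. If $y\in[0,1]^m$ and $s\in\{\pm1\}^m$ satisfy $s\cdot(X-y)=\|X-y\|_1$, then*
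$$s\cdot\big(D(y,t)-y\big)\ \ge\ \|X-y\|_1.\tag{1}$$

The proof is in Appendix A. We call $F$ the *response* of the game.

## 3 Taxation under Unknown Preferences

The authority has a target $x^*\in[0,1]^m$. Since the target may be out of reach, we use the normal map of Robinson (1992). For
$$u\in\mathcal U:=\prod_l[-x^*_l,\ \tau+1-x^*_l],$$
let $t(u)$ be the projection of $u$ onto $\mathcal T$, and let $y(u)=x^*+u-t(u)\in[0,1]^m$. Thus $y_l(u)=x^*_l$ unless the tax on resource $l$ is at one of its bounds.

In round $j$, the authority picks $u_j$ and posts $t_j=t(u_j)$. The users produce a utilization $X_j\in[0,1]^m$. With $y_j=y(u_j)$, the *error* is
$$e_j=\|X_j-y_j\|_1 .$$
Zero error means that each resource is on target, or is below target and untaxed, or is above target at the maximal tax. The *sign feedback* is any $s_j\in\{\pm1\}^m$ with $s_j\cdot(X_j-y_j)=e_j$.

In the games of Section 2, a small error gives the target itself whenever some tax does.

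**Proposition 2.** *Suppose the players play a PNE and $F(t^\circ)=x^*$ for some $t^\circ\in\mathcal T$. Then $\|X_j-x^*\|_1\le2e_j+\omega(e_j)$, where $\omega$ is a modulus of continuity of $D$ in $y$ for the $\ell_1$ norm, uniform in $t$.*

The proof is in Appendix A. The next example shows that the usual feedback law does not solve the problem.

**Example 1.** Take $m=n=8$, $w_i=1/8$ and $\tau=2$, with indices modulo 8. Player $i$ has utility $x(7-32y)$ on resource $i$, utility $x(\frac52-t)-\frac12x^2$ on resource $i+1$, and utility $-x-\frac12x^2$ elsewhere. At $t=\mathbf 1$, everyone splits her endowment evenly between her two resources, and $X=x^*:=\frac18\mathbf 1$.

Let $z_i$ be the investment of player $i$ in resource $i$. Near this point the budgets bind, and deviations satisfy
$$5\,\delta z_i=\delta t_{i+1}-32\,\delta X_i,\qquad 8\,\delta X_i=\delta z_i-\delta z_{i-1}.$$
For $\zeta=e^{\pi\sqrt{-1}/4}$, the map $\delta t\mapsto\delta X$ therefore has the eigenvalue $(\zeta-1)/(72-32\zeta^{-1})$. Its real part has the sign of $13/\sqrt2-9>0$. Hence the response is not monotone, and $t=\mathbf 1$ is unstable under $t_{j+1}=t_j+\eta(X_j-x^*)$ for every gain $\eta>0$.

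## 4 Main Results

The results of Sections 4.1 and 4.2 apply to arbitrary users. Fix a countable family of *models* $h$ with priors $\pi_h>0$ and $\sum_h\pi_h\le1$. In round $j$, model $h$ supplies a continuous forecast $F_{h,j}:\mathcal T\to[0,1]^m$, which may depend on everything the authority has observed. Put
$$\rho_h(u)=F_{h,j}(t(u))-y(u).$$
Each model has a wealth $W_h$, initially $\pi_h$. All proofs for this section are in Appendix B.

### 4.1 Utilization without noise

Give each model a tolerance $\delta_h>0$.

**Rule 1.** Model $h$ bets
$$b_h(u)=\Big(1-\frac{2\delta_h}{\|\rho_h(u)\|_1}\Big)^{+}\frac{\rho_h(u)}{\|\rho_h(u)\|_1},$$
read as $0$ when $\rho_h(u)=0$. Choose $u_j$ with $\sum_hW_hb_h(u_j)=0$. Observe $s_j$ and multiply each $W_h$ by $1+s_j\cdot b_h(u_j)$.

**Theorem 1.** *Rule 1 is well defined. Let the users behave arbitrarily, and suppose that some model $h$ satisfies $\|X_j-F_{h,j}(t_j)\|_1\le\delta_h$ in every round. Then, for every $c>3$,*
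$$\#\{j:e_j\ge c\,\delta_h\}\ \le\ \frac{\log(1/\pi_h)}{\log\big(1+(\frac{c-3}{c-1})^2\big)}.$$
*In particular, at most $2\log_2(1/\pi_h)$ rounds have $e_j\ge9\delta_h$.*

For a class $\mathcal F$ of responses, let $N(\delta)$ be the least number of continuous maps $\mathcal T\to[0,1]^m$ that approximate every member of $\mathcal F$ within $\delta$ in the norm $\sup_t\|\cdot\|_1$.

**Corollary 1.** *Suppose $X_j=F(t_j)$ in every round.*

1. *One instance of Rule 1 gives $e_j\to0$ for every continuous $F$.*
2. *If $\mathcal F$ has finite covering numbers, one instance of Rule 1 gives, for all $F\in\mathcal F$ and all $\varepsilon\in(0,1]$,*
$$\#\{j:e_j\ge\varepsilon\}\le2\log_2N(\varepsilon/18)+4\log_2\log_2(36/\varepsilon).$$

Suppose the response is Hölder continuous in $d$ bounded parameters. Then $\log N(\delta)=O(d\log(1/\delta))$, however nonlinear the dependence is. The errors, sorted by size, then decay geometrically and have a finite sum. The parameters need not be identifiable.

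Theorem 1 also allows forecasts that depend on past utilization, when that is observed. It therefore covers users who adapt from day to day, including those whose dynamics are unstable under every fixed tax.

### 4.2 Utilization with noise

Now the authority observes a random vector $Z_j$. Given the past, $Z_j$ has mean $X_j\in[0,1]^m$ and covariance at most $\sigma^2I$. Let $V=m+\sigma^2$.

**Rule 2.** Put $a_h=\rho_h/(2V)$ and $d_h=1+\frac V2\|a_h\|_2^2$. Choose $u_j$, measurably in the past, with $\sum_hW_ha_h(u_j)/d_h(u_j)=0$. With $q_h=a_h(u_j)\cdot(Z_j-y_j)$, multiply each $W_h$ by $(1+q_h+\frac12q_h^2)/d_h(u_j)$.

**Theorem 2.** *For each $\beta\in(0,1)$, with probability at least $1-\beta$, Rule 2 satisfies for all $T$ and all $h$*
$$\sum_{j\le T}\|X_j-y_j\|_2^2\ \le\ \sum_{j\le T}\|X_j-F_{h,j}(t_j)\|_2^2+8V\ln\frac{2}{\beta\pi_h}.$$

The left side is the *regret*. No model has to be correct: the authority regulates as well as the best model predicts, up to the last term. For a class with $d$ parameters, use the models of Corollary 1(2) and take $h$ from the cover at scale about $T^{-1/2}$. The regret is then $O(Vd\log T)$ almost surely.

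The logarithmic terms in both theorems are necessary.

**Proposition 3.** *Let $m=\tau=1$ and $x^*=\frac12$. Consider classes of $N$ continuous responses with $F(0)\ge\frac12\ge F(1)$, for which the sets $\{t:|F(t)-\frac12|<\nu\}$ are pairwise disjoint.*

1. *For each $N$ there is such a class, with $\nu=\frac14$, on which every deterministic rule has at least $\lfloor\log_2N\rfloor$ rounds with $e_j\ge\nu$ for some member. This holds even if $X_j$ is observed exactly.*
2. *On every such class, under independent Gaussian noise of variance $\sigma^2$, every rule has expected regret at least $\min\{T\nu^2/4,\ \sigma^2\ln(N/4)\}$ for some member.*

With uniform priors and small tolerances, Theorem 1 attains $\lfloor\log_2N\rfloor$ exactly. Part 2, applied to $F_\theta(t)=(1+\theta-t)/2$ with $\nu=T^{-1/4}$, shows that regret $\Omega(\sigma^2\log T)$ is unavoidable already for one parameter.

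### 4.3 Large populations

A model of the whole game becomes more complex as players are added. We avoid this by letting models of single players bet. Let $\varepsilon\in(0,1]$, and let $\{\xi_\theta\}$ be $N$ continuous maps $[0,1]^m\times\mathcal T\to\Delta$, called *types*. Each type has initial wealth $1/N$.

**Rule 3.** Type $\theta$ bets $b_\theta(u)=\xi_\theta(y(u),t(u))-y(u)$. Choose $u_j$ with
$$\Big\|\sum_\theta W_\theta b_\theta(u_j)\Big\|_1\le\frac\varepsilon8\sum_\theta W_\theta .$$
If $e_j>\varepsilon$, multiply each $W_\theta$ by $1+\frac\varepsilon{36}\,s_j\cdot b_\theta(u_j)$. Otherwise change nothing.

**Theorem 3.** *Suppose the players of Section 2 play a PNE in each round, and each player's reply is within $\varepsilon/8$ of some type in the norm $\sup\|\cdot\|_1$. Then Rule 3 has at most $72\,\varepsilon^{-2}\ln N$ rounds with $e_j>\varepsilon$.*

The bets concern demand at the desired utilization, which the authority never observes. Inequality (1) shows that the observed signs are nevertheless a valid way to settle them.

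## 5 Taxes for Fragile Resources and Routing Networks

Throughout, $\varepsilon\in(0,1]$ and the users play an equilibrium in each round. The proofs are in Appendix C.

**Corollary 2.** *Consider prospect-theoretic players under Assumption 1. The authority knows the resources, but neither $n$ nor any of $\alpha_i,k_i,\gamma_i,w_i$. With constants depending only on $\alpha_0$:*

1. *Rule 1 has $O(n\log(\Lambda/\varepsilon))$ rounds with $e_j\ge\varepsilon$, for all $\varepsilon$ at once.*
2. *Rule 2 has regret $O\big(V(n\log(\Lambda T)+\log(1/\beta))\big)$ for all $T$, with probability at least $1-\beta$.*
3. *Rule 3 has $O(\varepsilon^{-2}\log(\Lambda/\varepsilon))$ rounds with $e_j>\varepsilon$. Each round takes $(\Lambda/\varepsilon)^{O(1)}$ arithmetic operations and evaluations of replies.*

Evaluating a reply means maximizing a separable concave function over $\Delta$. If $\Lambda$ is polynomial in $n$ and $m$, the number of rounds in part 3 is logarithmic in both. By Proposition 2, the utilization in part 1 converges to $x^*$ whenever any tax in $\mathcal T$ achieves $x^*$.

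The next result needs no parametric model of the players or of the resources.

**Corollary 3.** *For any number of $L$-separable players, an authority that knows only $m$, $L$ and $\tau$ can ensure that $O(m^4L^7\varepsilon^{-5})$ rounds have $e_j>\varepsilon$.*

Finally, consider nonatomic routing on a known network with $m$ edges and $G$ known commodities of total volume one. A user with sensitivity $\gamma$ takes a simple path minimizing $\sum_l(\ell_l(X_l)+\gamma t_l)$. The latencies $\ell_l:[0,1]\to[0,L]$ are unknown, continuous and have slope at least $1/L$. Each commodity has an unknown distribution of sensitivities on $[1/L,L]$.

**Corollary 4.** *Let $x^*$ be the edge flow of any feasible routing, and take $\tau=mL^2/\varepsilon$. Under Rule 1, the inequality $\sum_l(X_{j,l}-x^*_l)^+\le3\varepsilon$ fails in only*
$$O\big((m+G)\,m^3L^4\varepsilon^{-3}\big)$$
*rounds. Suppose further that the latencies and the quantile functions of the sensitivities depend in a known way on a parameter in $[0,1]^d$, each being $L$-Lipschitz as a map into $L^1$. Then the bound becomes $O(d\log(2mL/\varepsilon))$.*

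This extends the query guarantee of Bhaskar et al. (2014), in approximate form, to users with unknown heterogeneous values of time. Unlike their algorithm, ours is not computationally efficient in this setting.

## 6 Discussions

### 6.1 Network effects

Under network effects, the equilibrium response of a single resource can jump over the target (Hota and Sundaram, 2018). Corollary 1 applies on any interval of taxes where the response is continuous. Across a jump, the mean utilization can still be controlled. Add a small independent uniform perturbation to each posted tax. For any measurable response, the mean response is then continuous. Theorem 2, with a dense family of models, drives its time-averaged squared error to zero.

### 6.2 Limitations

Apart from Corollary 2(3), our bounds concern rounds and not computation. Rules 1 and 2 solve a fixed point problem over a large family of models. Some restriction on the class is needed even for a good bound on rounds, because finding a fixed point of a general Lipschitz map takes exponentially many queries in the dimension (Hirsch et al., 1989).

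Proposition 3 does not show that the bounds of Section 5 are tight. We also do not treat users who distort their play in order to mislead the authority.

## 7 Conclusion

We showed that an authority can learn target-inducing taxes at a rate governed by the complexity of its model class, with continuity as the only structural requirement. For congestible resources, the complexity of one player is enough. This yields a polynomial-time feedback rule for prospect-theoretic users with unknown preferences. Whether the nonparametric bounds can also be attained in polynomial time remains open.

## Appendix A. Characterization of Pure Nash Equilibria

### A.1 Marginal utilities and replies

Consider a prospect-theoretic player and one resource, and let $\varrho=r(y)-\gamma t$. If $f\ge0$, then $\varrho>0$ and $\varrho^\alpha(1-p)\ge\Lambda^{-2}$. Hence $\varrho\ge\varrho_0:=\Lambda^{-2/\alpha_0}$ and $1-p\ge\Lambda^{-3}$, and
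$$-\partial_yf=\alpha\varrho^{\alpha-1}|r'|(1-p)+\big(\varrho^\alpha+k(1+\gamma t)^\alpha\big)p'\ \ge\ \psi_0:=\alpha_0\Lambda^{-5}.\tag{2}$$

Put $\hat\varrho=\max\{\varrho,\varrho_0\}$. Then
$$\varphi:=f^+=\big(\hat\varrho^\alpha(1-\tilde p)-k(1+\gamma t)^\alpha\tilde p\big)^+ .$$
Let $\psi$ be the maximum of $\psi_0$ and the middle expression in (2), evaluated with $\hat\varrho,\tilde p$ in place of $\varrho,p$. Both $\varphi$ and $\psi$ are bounded by $\Lambda^{O(1)}$ and are $\Lambda^{O(1)}$-Lipschitz in $(\alpha,k,\gamma,y,t)$. Define
$$M(x,y,t)=\alpha x^{\alpha-1}\varphi-w\psi x^\alpha .$$
Where $f>0$, this is the player's marginal utility.

**Lemma 1.** *For both kinds of players, $M$ is strictly decreasing in $x$, and $M^+$ is nonincreasing in $y$ and $t$.*

*Proof.* Only the second claim for prospect-theoretic players needs an argument. The function $\varphi$ is nonincreasing in $y$ and $t$, and $M^+=0$ where $\varphi=0$. Elsewhere, $M^+=x^{\alpha-1}\varphi\,(\alpha-wx\psi/\varphi)^+$. Write $f=\varrho^\alpha(1-p)(1-R)$ with
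$$R=\frac{k(1+\gamma t)^\alpha p}{\varrho^\alpha(1-p)}<1 .$$
Then
$$\frac\psi\varphi=\frac{\alpha|r'|}{\varrho}+\frac{p'}{1-p}+\frac{\partial_yR}{1-R},\qquad
\partial_yR=k(1+\gamma t)^\alpha\Big[\frac{p'}{\varrho^\alpha(1-p)^2}+\frac{\alpha|r'|\,p}{\varrho^{\alpha+1}(1-p)}\Big].$$
Every term is nondecreasing in $y$ and $t$. ∎

Define the reply $\xi(y,t)$ as the maximizer over $\Delta$ of
$$Q(x)=\sum_l\int_0^{x_l}M_l(z,y_l,t_l)\,dz .$$
This function is $\mu$-strongly concave, with $\mu=1/L$ or $\mu=\alpha_0\psi_0/\Lambda$ according to the kind of player. The maximizer is characterized by a multiplier $\lambda\ge0$ with $\lambda(1-\sum_l\xi_l)=0$ and
$$M_l(z,y_l,t_l)>\lambda\ \text{ for }0<z<\xi_l,\qquad M_l(z,y_l,t_l)<\lambda\ \text{ for }\xi_l<z\le1.\tag{3}$$

**Lemma 2.** *The reply of a prospect-theoretic player is $\frac12$-Hölder in $(\alpha,k,\gamma,w,y,t)$ with constant $\Lambda^{O(1)}$. For $L$-separable players, replacing the functions $M_l(\cdot,y_l,t_l)$ by others within uniform distance $\delta$ moves the reply by at most $mL\delta$ in $\ell_1$.*

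*Proof.* For two objectives $Q,Q'$ with maximizers $\xi,\xi'$, strong concavity gives $\mu\|\xi-\xi'\|_2^2\le2\sup|Q-Q'|$. For prospect-theoretic players,
$$Q=\sum_l\Big(x_l^\alpha\varphi_l-\frac{w\psi_lx_l^{\alpha+1}}{\alpha+1}\Big)$$
is $\Lambda^{O(1)}$-Lipschitz in the listed variables, uniformly in $x$. This proves the first claim.

For the second, adding the two optimality conditions gives $\|\xi-\xi'\|_2^2/L\le\delta\|\xi-\xi'\|_1$. Now use $\|\cdot\|_1^2\le m\|\cdot\|_2^2$. ∎

In particular, all replies are continuous.

### A.2 Proof of Proposition 1

**Part 1.** For a separable player, the first-order conditions at a PNE are (3) with $y=X$.

A prospect-theoretic player at a PNE invests nothing where $f_l\le0$. Indeed, withdrawing is profitable if $f_l<0$, and by (2) a small reduction is profitable if $f_l=0$. On these coordinates $M_l<0$. On the others, the partial derivative of her utility is $M_l$, which may be $+\infty$ at zero. So (3) holds again.

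Conversely, let $x_i=\xi_i(X,t)$ for all $i$, and fix a player. Let $g_l(z)$ be her utility from investing $z$ in resource $l$ with the others fixed. For a prospect-theoretic player, replace $f_l$ by $f_l^+$ in $g_l$. This can only raise $g_l$, and it leaves $g_l(x_{il})$ unchanged.

The utilization after the deviation is $X_l+w(z-x_{il})$. By Lemma 1 and (3), $g_l'\ge\lambda$ for $z<x_{il}$, and $g_l'\le\lambda$ almost everywhere for $z>x_{il}$. Any deviation $z\in\Delta$ therefore gains at most $\lambda\sum_l(z_l-x_{il})\le0$.

**Part 2.** Use primes for quantities at $(y',t')$, and suppose $\xi'(S)>\xi(S)$. Choose $l\in S$ and $z$ with $\xi_l<z<\xi'_l$. By (3) and Lemma 1,
$$\lambda>M_l(z,y_l,t_l)\ge M_l(z,y_l',t_l')>\lambda'\ge0 .$$
Hence $\sum_l\xi_l=1$, so some $l\notin S$ has $\xi'_l<\xi_l$. The same argument at that coordinate gives $\lambda'>\lambda$, a contradiction.

**Part 3.** A solution $X$ exists by Brouwer's theorem. Let $S=\{l:s_l=1\}$. Part 2, applied to $S$ and to its complement, gives $s\cdot D(y,t)\ge s\cdot D(X,t)=s\cdot X$. This is (1).

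Now take for $y$ a solution for a second game $D'$ at taxes $t'$. Then (1) yields
$$\|F(t)-F'(t')\|_1\le\sup_y\|D(y,t)-D'(y,t')\|_1.\tag{4}$$
Uniqueness and continuity follow. ∎

### A.3 Proof of Proposition 2

Drop the index $j$, and let $S=\{l:t_l<t_l^\circ\text{ or }y_l<x_l^*\}$. Note that $t_l<\tau$ implies $y_l\le x^*_l$, and that $y_l<x^*_l$ implies $t_l=0$. So $(y,t)\le(x^*,t^\circ)$ on $S$, and the reverse inequality holds off $S$.

By Proposition 1(2), $D(y,t)(S)\ge x^*(S)$ and $D(y,t)(S^c)\le x^*(S^c)$. Therefore
$$\|y-x^*\|_1\le\|D(y,t)-y\|_1\le\|D(y,t)-D(X,t)\|_1+\|X-y\|_1\le\omega(e)+e .$$
Adding $\|X-y\|_1=e$ completes the proof. ∎

## Appendix B. Proofs Pertaining to the Tax Rules

We use the Poincaré–Miranda theorem. It states that a continuous map $B$ from a box to $\mathbb R^m$ has a zero if, for each $l$, $B_l\ge0$ on the lower $l$-th face and $B_l\le0$ on the upper one.

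**Lemma 3.** *In each rule, if the total wealth is finite, the weighted sum of the bets has a zero in $\mathcal U$.*

*Proof.* Each bet is continuous, and is a nonnegative multiple of a point of $[0,1]^m$ minus $y(u)$. We have $y_l=0$ on the lower $l$-th face of $\mathcal U$ and $y_l=1$ on the upper one. So every bet satisfies the sign conditions. The bets are uniformly bounded, so their weighted sum converges uniformly and is continuous. ∎

For Rule 2, the zero can be chosen measurably by the Kuratowski–Ryll-Nardzewski selection theorem.

### B.1 Proof of Theorem 1

Since $\|b_h\|_1\le1$, all wealths stay nonnegative. Their sum changes by $s_j\cdot\sum_hW_hb_h(u_j)=0$, so it never exceeds one. By Lemma 3, the rule is well defined.

Let $h$ be the accurate model, and write $\delta=\delta_h$ and $\rho_h=\rho_h(u_j)$. Then $\|\rho_h-(X_j-y_j)\|_1\le\delta$, so
$$s_j\cdot\rho_h\ge e_j-\delta\ge\|\rho_h\|_1-2\delta .$$
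Consequently,
$$s_j\cdot b_h(u_j)\ \ge\ \Big(\big(1-2\delta/\|\rho_h\|_1\big)^+\Big)^2 .$$
Thus $W_h$ never decreases. If $e_j\ge c\delta$, then $\|\rho_h\|_1\ge(c-1)\delta$, and $W_h$ is multiplied by at least $1+(\frac{c-3}{c-1})^2$. Since $W_h$ starts at $\pi_h$ and never exceeds one, the bound follows. For $c=9$ the factor is $25/16>\sqrt2$. ∎

### B.2 Proof of Corollary 1

For part 1, take a countable dense set of continuous responses. Pair each with every tolerance $2^{-a}$, $a\ge1$, and assign positive priors. Theorem 1 shows that each positive error level is reached only finitely often.

For part 2, take a minimal $2^{-a}$-cover for each $a\ge1$. Give its elements tolerance $2^{-a}$ and prior $1/\big(a(a+1)N(2^{-a})\big)$. Apply Theorem 1 at the scale with $\varepsilon/18<2^{-a}\le\varepsilon/9$, where $a+1<\log_2(36/\varepsilon)$. ∎

### B.3 Proof of Theorem 2

Fix a round and condition on the past. Let $\rho=X_j-y_j$, so that $\|\rho\|_2^2\le m$. Then
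$$\mathbb Eq_h=a_h\cdot\rho,\qquad \mathbb Eq_h^2\le V\|a_h\|_2^2 .$$
The factor $\Gamma_h=(1+q_h+q_h^2/2)/d_h$ is positive, and $\mathbb E\Gamma_h\le1+a_h\cdot\rho/d_h$. By the choice of $u_j$, the total wealth is a nonnegative supermartingale. In particular, it is finite almost surely.

Next, $(1+q+q^2/2)(1-q+q^2/2)=1+q^4/4\ge1$. Hence
$$\mathbb E\,\Gamma_h^{-1}\le d_h\Big(1-a_h\cdot\rho+\tfrac V2\|a_h\|_2^2\Big)\le e^{-g_{h,j}},$$
where
$$g_{h,j}:=a_h\cdot\rho-V\|a_h\|_2^2=\frac{\|\rho\|_2^2-\|\rho-\rho_h\|_2^2}{4V}.$$
Let $W_{h,T}$ be the wealth after $T$ rounds. The last bound shows that
$$Y_{h,T}=\frac{\pi_h}{W_{h,T}}\exp\Big(\sum_{j\le T}g_{h,j}\Big)$$
is a nonnegative supermartingale starting at one.

Apply Ville's maximal inequality to $\sum_hW_{h,T}$ and to $\sum_h\pi_hY_{h,T}$. With probability at least $1-\beta$, both remain at most $2/\beta$ for all $T$. On this event,
$$\exp\Big(\sum_{j\le T}g_{h,j}\Big)=\frac{W_{h,T}\,Y_{h,T}}{\pi_h}\le\Big(\frac2{\beta\pi_h}\Big)^2 .$$
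Take logarithms and note that $\rho-\rho_h=X_j-F_{h,j}(t_j)$. ∎

### B.4 Proof of Proposition 3

The condition $F(0)\ge\frac12\ge F(1)$ gives $e_j\ge|X_j-\frac12|$.

**Part 1.** For $a=1,\dots,N$, let $F_a$ equal $\frac34$ for $t\le\frac{a-1}N$, equal $\frac14$ for $t\ge\frac aN$, and be linear in between. Suppose $K\ge2$ members are consistent with the past. At any tax, all but at most one of them take the value $\frac14$ or $\frac34$. The more common value is an error of at least $\frac14$ and leaves at least $\lfloor K/2\rfloor$ members. This can be repeated $\lfloor\log_2N\rfloor$ times.

**Part 2.** Let $P_a$ be the law of the play under $F_a$, and let $P_0$ be its law under the constant response $\frac12$. By the chain rule for relative entropy,
$$R_a:=\mathbb E_a\sum_{j\le T}\big(F_a(t_j)-\tfrac12\big)^2=2\sigma^2\,\mathrm{KL}(P_a\|P_0).$$
Let $E_a$ be the event that more than half of the $T$ taxes satisfy $|F_a(t)-\frac12|<\nu$. These events are disjoint, so $P_0(E_a)\le1/N$ for some $a$.

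If $P_a(E_a)<\frac12$, then $R_a\ge T\nu^2/4$. Otherwise, data processing gives $\mathrm{KL}(P_a\|P_0)\ge\frac12\ln N-\ln2$, so $R_a\ge\sigma^2\ln(N/4)$. ∎

### B.5 Proof of Theorem 3

Put $\delta=\varepsilon/8$ and $\eta=\varepsilon/36$, and let $\theta(i)$ be a type that approximates player $i$. The choice of $u_j$ places $y_j$ within $\delta$ of a point of $\Delta$. Hence $|s_j\cdot b_\theta|\le2+\delta\le3$, and all wealths stay positive. Each update multiplies the total wealth by at most $1+\eta\delta$.

By (1),
$$\sum_iw_i\,s_j\cdot b_{\theta(i)}(u_j)\ \ge\ s_j\cdot\big(D(y_j,t_j)-y_j\big)-\delta\ \ge\ e_j-\delta .$$
We have $\ln(1+q)\ge q-q^2$ for $|q|\le\frac12$. After $K$ updates, each made in a round with $e_j>\varepsilon$, it follows that
$$K\eta\delta\ \ge\ \sum_iw_i\ln W_{\theta(i)}\ \ge\ -\ln N+K\big(\eta(\varepsilon-\delta)-9\eta^2\big).$$
Since $\eta(\varepsilon-2\delta-9\eta)=\varepsilon^2/72$, we obtain $K\le72\,\varepsilon^{-2}\ln N$. ∎

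## Appendix C. Proofs Pertaining to the Applications

### C.1 Proof of Corollary 2

By Lemma 2 and (4), the response of an $n$-player game is $\frac12$-Hölder in its $4n$ parameters, with constant $\Lambda^{O(1)}$. So $\log N(\delta)=O(n\log(\Lambda/\delta))$. Since $n\le\Lambda$, dividing the prior evenly among the possible values of $n$ costs only $\log\Lambda$. Parts 1 and 2 follow from Theorems 1 and 2, using the covers of Section B.2.

For part 3, take as types the replies of an admissible grid of values $(\alpha,k,\gamma,w)$. By Lemma 2, $(\Lambda/\varepsilon)^{O(1)}$ types suffice, and Theorem 3 gives the bound on rounds.

It remains to compute $u_j$. Let $B(u)$ be the wealth-weighted average of the bets. By Lemma 2, there is a step $\kappa=(\varepsilon/\Lambda)^{O(1)}$ such that changing one coordinate of $u$ by at most $\kappa$ changes each $B_l$ by at most $\varepsilon/(8m)$.

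Start at the lowest corner of $\mathcal U$, where $B\ge0$. While some $B_l$ exceeds $\varepsilon/(8m)$, raise $u_l$ by $\kappa$, or to its upper bound if that is closer. This keeps $B_l\ge0$. By Proposition 1(2), it does not lower any other coordinate of $B$. A coordinate at its upper bound has $B_l\le0$ and is never selected. The procedure therefore stops within $m\lceil(\tau+1)/\kappa\rceil$ steps, with $\|B\|_1\le\varepsilon/8$. ∎

### C.2 Proof of Corollary 3

By Lemma 2, it suffices to approximate each of a player's $m$ marginal utilities uniformly within $\delta=\varepsilon/(8mL)$. Functions on $[0,1]^2\times[0,\tau]$ that are bounded by $L$ and $L$-Lipschitz have a $\delta$-cover of logarithmic size $O(L(L/\delta)^3)$ (Kolmogorov and Tikhomirov, 1961). Halving the radius lets us choose the centers among admissible marginal utilities. Thus $\ln N=O(m^4L^7\varepsilon^{-3})$, and Theorem 3 applies. ∎

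### C.3 Proof of Corollary 4

Index the users by $q\in[0,1]$, with each commodity occupying a fixed interval on which $\gamma(q)$ is nondecreasing. Let $z(q)$ lie in the convex hull of the incidence vectors of the paths of user $q$, and let $X=\int z$. An equilibrium exists (Schmeidler, 1973). The equilibrium condition is the first-order condition for minimizing the convex function
$$\Phi(z)=\sum_l\int_0^{X_l}\ell_l+\int_0^1\gamma(q)\,t\cdot z(q)\,dq .$$
At an equilibrium $z$, the slope bound gives $\Phi(z')-\Phi(z)\ge\|X'-X\|_2^2/(2L)$ for every $z'$. Adding this inequality for two instances gives
$$\|X-X'\|_1^2\le2mL\Big(\sum_l\|\ell_l-\ell'_l\|_{L^1}+m\tau\|\gamma-\gamma'\|_{L^1}+L\|t-t'\|_1\Big).\tag{5}$$
So the response is single-valued and continuous.

Nondecreasing functions $[0,1]\to[0,L]$ have an $\eta$-cover in $L^1$ of logarithmic size $O(L/\eta)$, by counting monotone staircases on a grid. We may again choose admissible centers. Cover the $m$ latencies and the $G$ quantile functions with $\eta=\delta^2/(2m^2L(1+\tau))$. By (5),
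$$\log N(\delta)=O\big((m+G)\,m^2L^2(1+\tau)\,\delta^{-2}\big).$$
In the parametric case, (5) gives $\log N(\delta)=O\big(d\log(2mL(1+\tau)/\delta)\big)$ instead. Theorem 1, with $\delta=\varepsilon/9$ and uniform priors, gives the stated bounds on the number of rounds with $e_j\ge\varepsilon$.

Finally, consider a round with $e_j<\varepsilon$, and drop the index $j$. Let $z^*$ be a feasible routing with edge flow $x^*$. Almost every user satisfies
$$\big(\ell(X)/\gamma(q)+t\big)\cdot\big(z(q)-z^*(q)\big)\le0 .$$
Integration gives $t\cdot(X-x^*)\le mL^2$. By construction, $t\cdot(y-x^*)=\tau\|(y-x^*)^+\|_1$. Hence $\|(y-x^*)^+\|_1\le e+mL^2/\tau$, and so $\|(X-x^*)^+\|_1\le2e+\varepsilon\le3\varepsilon$. ∎
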